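# Skew divergence and the two logarithms: Pointwise adaptation and adaptive design in regression with irregular errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In nonparametric regression, a logarithmic factor appears in two classical problems: estimation at a point under unknown smoothness, and estimation in the supremum norm. With Gaussian errors both logarithms are unavoidable, and the second persists when the design is chosen adaptively. The lower bounds behind these facts need a finite chi-squared or Kullback–Leibler divergence, so they do not apply to errors such as the uniform. We determine the optimal rates in both problems for every log-concave error density, every Hölder smoothness and every dimension. The two rates are equal, and they are given by a skewed Kullback–Leibler divergence between shifts of the error law. For uniform errors, pointwise adaptation costs only a constant, and an adaptive design converges strictly faster in the supremum norm than every non-adaptive design. For other errors, the loss in effective sample size can be any power of the logarithm between zero and one.

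*Keywords:* adaptive estimation, active learning, irregular statistical models, skew divergence, minimax lower bounds, supremum norm

## 1 Introduction

In nonparametric estimation, the rate for a function value under known smoothness is the benchmark for harder tasks. Consider the regression model

$$Y_i=g(X_i)+\xi_i,\qquad X_i\in[0,1]^d,\quad i=1,\dots,n, \tag{1}$$

where $g$ is Hölder smooth of order $\beta$. For Gaussian errors the benchmark is $n^{-\beta/(2\beta+d)}$. If $\beta$ is unknown, $n$ must be replaced by $n/\log n$ (Lepski, 1990; Brown and Low, 1996). The same replacement is needed to estimate $g$ in the supremum norm (Stone, 1982).

When the error density has a jump or a steep edge, its Fisher information is infinite and the benchmark rate is faster. This manuscript asks what happens to the two logarithms.

1. For which errors does pointwise adaptation have a price, and how large is it?
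2. For which errors can a data-dependent choice of the $X_i$ improve the minimax rate in the supremum norm over a Hölder ball?

To our knowledge, both questions have been open even for uniform errors. We answer them for all log-concave error densities.

### 1.1 Summary of main results

Let $f$ be the error density and $f_t=f(\cdot-t)$. Define the squared Hellinger distance and the *skew divergence* by

$$H^2(t):=\int(\sqrt{f_t}-\sqrt f)^2,\qquad D_\lambda(t):=\mathrm{KL}\big(f_t\,\|\,\lambda f_t+(1-\lambda)f\big).$$

The latter is at most $\log(1/\lambda)$, even when $f_t$ and $f$ have different supports. Set

$$K_n(\varepsilon):=\min\{D_{1/n^2}(\varepsilon),\,D_{1/n^2}(-\varepsilon)\}.$$

Three rates are obtained by solving for $\varepsilon$:

$$r_n^0:\ n\varepsilon^{d/\beta}H^2(\varepsilon)=1,\qquad r_n^*:\ n\varepsilon^{d/\beta}K_n(\varepsilon)=\log n,\qquad r_n^\infty:\ n\varepsilon^{d/\beta}H^2(\varepsilon)=\log n.$$

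The first is the pointwise benchmark. Theorem 1 shows that $r_n^*$ is the optimal pointwise rate under unknown smoothness. Theorem 2 shows that $r_n^*$ is also the minimax supremum-norm rate over adaptive designs, whereas the best non-adaptive design attains $r_n^\infty$. The table gives three cases.

| Errors | $r_n^0$ | $r_n^*$ | $r_n^\infty$ |
|---|---|---|---|
| Gaussian | $n^{-\beta/(2\beta+d)}$ | $(\log n/n)^{\beta/(2\beta+d)}$ | $(\log n/n)^{\beta/(2\beta+d)}$ |
| Exponential | $n^{-\beta/(\beta+d)}$ | $(\log n/n)^{\beta/(\beta+d)}$ | $(\log n/n)^{\beta/(\beta+d)}$ |
| Uniform | $n^{-\beta/(\beta+d)}$ | $n^{-\beta/(\beta+d)}$ | $(\log n/n)^{\beta/(\beta+d)}$ |

The last two rows have Hellinger distances of the same order. Hence the Hellinger distance alone cannot answer either question.

### 1.2 Motivation

#### 1.2.1 Limitations of the classical lower bounds

The constrained risk inequality of Brown and Low (1996) shows that a very small risk at one function forces a large risk at a nearby one. It requires a finite chi-squared divergence between the two laws. Lower bounds for adaptive sampling typically use the Kullback–Leibler chain rule (Castro et al., 2005; Kaufmann et al., 2016).

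For exponential errors, these divergences are finite for shifts in one direction, which is enough. For errors with bounded support, they are infinite in both directions. Our results show that this failure matters: the usual conclusions are false for some bounded errors and remain true for others.

#### 1.2.2 Existing results for irregular errors and sequential sampling

Regression with irregular errors and known smoothness is studied by Müller and Wefelmeyer (2010) and Meister and Reiß (2013). Drees et al. (2019) obtain uniform rates in boundary regression.

The closest results on the first question are due to Chichignoud (2012), for multiplicative uniform noise, and Jirak et al. (2014), for one-sided errors. Both models are informative at one boundary, and both papers establish a logarithmic price. Jirak et al. also adapt to the unknown sharpness of the boundary. We show that a second boundary can remove the price, and we determine how comparable the two boundaries must be.

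For Gaussian errors, adaptive designs do not improve the integrated-risk rate over Hölder balls. The known gains concern spatially inhomogeneous functions (Castro et al., 2005; Bull, 2013). In the parametric location problem, optional stopping improves the asymptotic constant for densities with jumps (Ibragimov and Khasminskii, 1974), and Ermakov (1989) studies asymptotically efficient plans. The gain found here is in the rate, and it holds over an ordinary Hölder ball.

Several of our tools have precedents. The skew divergence appears in Lee (1999). Takatsu and Kuchibhotla (2024) place the same $\lambda$-mixture inside a chi-squared divergence to obtain risk bounds for irregular models. Pensia et al. (2024) characterize the sample size for testing two simple hypotheses with unequal errors through skewed divergences. Lemma 3 is a variant of their comparison with Chernoff coefficients. The principle of selecting the smoothest function that passes a family of residual tests is used by Davies et al. (2009).

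**Organization.** Section 2 defines the model and the rates. Section 3 gives two inequalities for the skew divergence. Section 4 states the main theorems, Section 5 evaluates them in examples, and Section 6 concludes. The proofs are in the appendices.

**Notation.** We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. Constants never depend on $n$, $\lambda$ or $g$. Statements about rates hold for all sufficiently large $n$. The volume of a set $Q$ is $|Q|$. For $\lambda\in(0,1/2]$ we put $\ell:=\log(1/\lambda)$ and $\gamma:=1/(1+\ell)$.

## 2 Setup and background

### 2.1 Preliminaries

The errors in (1) are IID with a known log-concave density $f$. We consider three kinds of design.

- In an *adaptive design*, $X_i$ is a measurable function of the earlier observations and an independent random seed.
- In a *non-adaptive design*, the $X_i$ depend on the seed only.
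- In the *random design*, the $X_i$ are IID uniform on $[0,1]^d$ and independent of the errors.

Fix $L>0$ and put $k=\lceil\beta\rceil-1$. The Hölder ball $\Sigma(\beta)$ consists of the functions on $[0,1]^d$ whose partial derivatives of orders $0,\dots,k$ are bounded by $L$, and whose derivatives of order $k$ are $(\beta-k)$-Hölder with constant $L$ in the maximum norm.

**Lemma 1.** *For $\lambda\in(0,1/2]$, the following hold.*

1. *$D_\lambda(t)$ and $H^2(t)$ are nondecreasing in $|t|$ on each half-line.*
2. *$H^2(t)/16\le D_\lambda(t)\le4(1+\ell)H^2(t)$.*
3. *$H(jt)\le jH(t)$ for integers $j\ge1$, and $t^2\lesssim H^2(t)\lesssim|t|$ for $|t|\le1$.*

### 2.2 Rates defined by a modulus

For a nondecreasing function $\Psi$, let

$$\rho_n(\beta;\Psi):=\inf\{\varepsilon>0:\ n\varepsilon^{d/\beta}\Psi(\varepsilon)\ge1\}.$$

Formally, $r_n^0(\beta)$, $r_n^*(\beta)$ and $r_n^\infty(\beta)$ are the values of $\rho_n$ for $\Psi=H^2$, $K_n/\log n$ and $H^2/\log n$.

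Write $r=\rho_n(\beta;\Psi)$. The defining inequality holds at $2r$ and fails at $r/2$. Therefore

$$nu^{d/\beta}\Psi(t)\ge\Big(\frac u{2r}\Big)^{d/\beta}\quad(t\ge2r,\ u>0),\qquad nu^{d/\beta}\Psi(u)\le\Big(\frac{2u}r\Big)^{d/\beta}\quad(u\le r/2). \tag{2}$$

In particular, multiplying $\Psi$ by a constant changes $\rho_n$ by at most a constant factor. Lemma 1 now gives

$$n^{-\beta/(\beta+d)}\lesssim r_n^0(\beta)\lesssim r_n^*(\beta)\lesssim r_n^\infty(\beta)\lesssim(\log n/n)^{\beta/(2\beta+d)}, \tag{3}$$

uniformly for $\beta$ in a compact subset of $(0,\infty)$.

The next statement has the familiar Hellinger form. We include it to fix the benchmark in the present generality.

**Proposition 1.** *Under the random design, for each $x_0\in[0,1]^d$,*

$$\inf_{\hat\theta}\sup_{g\in\Sigma(\beta)}\mathbb E_g|\hat\theta-g(x_0)|^2\asymp r_n^0(\beta)^2.$$

## 3 General bounds via the skew divergence

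### 3.1 Lower bound based on a mixed model

The first inequality does not use log-concavity.

**Lemma 2.** *Fix an adaptive design. Let $\mathbb P_0$ and $\mathbb P_1$ be the laws of the seed and the data under regression functions $g_0$ and $g_1$. For every event $A$,*

$$\mathbb E_1\sum_{i=1}^nD_\lambda\big(g_1(X_i)-g_0(X_i)\big)\ \ge\ \mathbb P_1(A)\log\frac1{\mathbb P_0(A)+n\lambda}-\log2.$$

The choice $\lambda=n^{-2}$ makes $n\lambda$ polynomially small, while no observation contributes more than $2\log n$ to the left side.

### 3.2 Upper bound based on monotone tests

**Lemma 3.** *For $t\ne0$ and $\lambda\in(0,1/2]$, there is a function $T_t:\mathbb R\to[-\infty,\ell]$, nondecreasing if $t>0$ and nonincreasing if $t<0$, such that*

$$\mathbb E\,e^{T_t(\xi)}\le1,\qquad \mathbb E\,e^{-\gamma T_t(\xi+t)}\le1-\gamma D_\lambda(t)/7.$$

For sums over $N$ independent errors, Markov's inequality gives

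$$\mathbb P\Big(\sum_iT_t(\xi_i)>z\Big)\le e^{-z},\qquad \mathbb P\Big(\sum_iT_t(\xi_i+t)\le z\Big)\le e^{\gamma\{z-ND_\lambda(t)/7\}}. \tag{4}$$

Under the random design, (4) also holds for sums over $\{i:X_i\in Q\}$ with $N=n|Q|$. Indeed, the two exponential moments per observation are then at most $1$ and $1-|Q|\gamma D_\lambda(t)/7$.

Monotonicity allows a single test to exclude all regression functions that are wrong by at least $|t|$, in one direction, throughout $Q$. No union bound over those functions is needed, so no extra logarithm enters.

## 4 Optimal rates

### 4.1 Pointwise estimation under unknown smoothness

**Theorem 1.** *Consider the random design.*

1. *For $0<\beta_0<\beta_1$, there are an estimator $\hat g$ and a constant $C$ such that, for all $\beta\in[\beta_0,\beta_1]$,*
$$\sup_{x\in[0,1]^d}\ \sup_{g\in\Sigma(\beta)}\mathbb E_g|\hat g(x)-g(x)|^2\le C\,r_n^*(\beta)^2.$$
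2. *Fix $\beta>0$, $a>0$ and $x_0$. There is $c>0$ such that every estimator $\hat\theta$ whose squared risk at $g\equiv0$ is at most $n^{-a}r_n^*(\beta)^2$ satisfies*
$$\sup_{g\in\Sigma(\beta)}\mathbb E_g|\hat\theta-g(x_0)|^2\ge c\,r_n^*(\beta)^2.$$
3. *If $\beta'>\beta$, then $r_n^\infty(\beta')\lesssim n^{-a}r_n^0(\beta)$ for some $a>0$.*

By part 3, the hypothesis of part 2 holds for any estimator that is minimax on one smoother ball up to a factor $n^{o(1)}$. Thus the rate in part 1 cannot be improved at any $\beta<\beta_1$ without a polynomial loss on the smoother balls. The price of adaptation is $r_n^*/r_n^0$.

### 4.2 Uniform estimation under adaptive design

Let $R_n^{\mathrm{ad}}(\beta)$ be the infimum of $\sup_{g\in\Sigma(\beta)}\mathbb E_g\|\hat g-g\|_\infty$ over all estimators and all adaptive designs with $n$ observations. Define $R_n^{\mathrm{na}}(\beta)$ in the same way with non-adaptive designs.

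**Theorem 2.** *For every log-concave $f$, every $\beta>0$ and every $d\ge1$,*

$$R_n^{\mathrm{ad}}(\beta)\asymp r_n^*(\beta),\qquad R_n^{\mathrm{na}}(\beta)\asymp r_n^\infty(\beta).$$

**Remark 1 (Why the two problems share a rate).** An adaptive estimator must almost never report a bump that is absent, but it may miss a small bump with constant probability. An adaptive design needs the same asymmetric test: it must almost never accept a wrong value, but it may repeat an inconclusive measurement. A non-adaptive design cannot repeat selectively, so both failure probabilities must be polynomially small. The skew divergence governs the asymmetric requirement, and the Hellinger distance governs the symmetric one.

## 5 Applications: Explicit rates

### 5.1 Regular and one-sided errors

**Example 1.** Suppose that $\mathrm{KL}(f_t\|f)\lesssim H^2(t)$ as $t\to0$ from at least one side. Convexity gives $D_\lambda(t)\le\mathrm{KL}(f_t\|f)$. Hence $K_n\asymp H^2$ near zero and $r_n^*\asymp r_n^\infty$. This covers Gaussian, logistic, Laplace and exponential errors. For these laws, adaptation costs the full logarithm and adaptive design gains at most a constant.

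### 5.2 Errors with bounded support

If $f$ has support $[y_-,y_+]$, define the endpoint masses

$$\mu_-(t):=\mathbb P(\xi<y_-+t),\qquad\mu_+(t):=\mathbb P(\xi>y_+-t).$$

**Proposition 2.** *Suppose that $f(y_-+x)$ and $f(y_+-x)$ are regularly varying as $x\downarrow0$, with indices $\alpha_--1$ and $\alpha_+-1$. Uniformly over $\lambda\le1/2$ and small $t>0$,*

$$D_\lambda(\pm t)\asymp H^2(t)+\ell\,\mu_\pm(t).$$

*Consequently,*

$$r_n^*(\beta)\asymp\min\big\{r_n^\infty(\beta),\ \rho_n(\beta;\mu_-\wedge\mu_+)\big\}.$$

*Moreover $H^2\ge\mu_-+\mu_+$, and $H^2\asymp\mu_-+\mu_+$ near zero if $\alpha_-,\alpha_+<2$.*

**Example 2 (Uniform and truncated errors).** If $f$ has positive limits at both endpoints, then $H^2(t)\asymp\mu_\pm(t)\asymp t$. This gives the last row of the table in Section 1.1. Symmetry is not required.

**Example 3 (Beta errors).** Let $\xi\sim\mathrm{Beta}(\alpha_-,\alpha_+)$ with $\alpha_\pm\ge1$. If $\alpha_-=\alpha_+=\alpha<2$, then

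$$r_n^*\asymp r_n^0\asymp n^{-\beta/(\alpha\beta+d)}.$$

In every other case, $r_n^*\asymp r_n^\infty$.

**Example 4 (Intermediate prices).** For $\kappa\in[0,1]$, let $f(y)\propto\sqrt{y(1-y)}\,\{\log(e/(1-y))\}^{-\kappa}$ on $(0,1)$. With $\nu=2\beta/(3\beta+2d)$,

$$r_n^0\asymp n^{-\nu},\qquad r_n^*\asymp\{(\log n)^\kappa/n\}^\nu,\qquad r_n^\infty\asymp(\log n/n)^\nu.$$

**Remark 2 (When the support suffices).** For bounded errors, take $T_t(y)=\ell\,1\{y\ge y_+\}$ for $t>0$ and $T_t(y)=\ell\,1\{y\le y_-\}$ for $t<0$. Since $1-e^{-\gamma\ell}\ge\gamma\ell/2$, these functions satisfy Lemma 3 with $\ell\mu_\pm(|t|)$ in place of $D_\lambda(t)$. The proof of Theorem 1(1) then gives the rate $\rho_n(\beta;\mu_-\wedge\mu_+)$. The free adaptation in Examples 2 and 3 therefore needs no knowledge of $f$ beyond its support.

## 6 Concluding remarks

For log-concave errors, one divergence determines both the price of pointwise adaptation and the benefit of adaptive design in the supremum norm. The adaptive pointwise rate and the non-adaptive uniform rate agree for Gaussian errors, but they differ in general.

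The results concern rates, and we have not determined sharp constants. Log-concavity enters through monotone likelihood ratios, so densities with interior jumps would need other tests. The estimator in Theorem 1 searches a finite net and is not computationally efficient. We also leave open whether adaptation remains free when the support of the errors is unknown.

## Appendix A Proofs of the divergence inequalities

By reflection, it suffices to treat $t>0$ in Lemmas 1 and 3. Let $(y_-,y_+)$ be the interior of the support of $f$, possibly unbounded. Define $R(y)=f(y-t)/f(y)$ on this interval, $R=0$ to its left, and $R=\infty$ to its right. Log-concavity makes $R$ nondecreasing. Put

$$q:=\lambda f_t+(1-\lambda)f,\qquad s:=\frac R{\lambda R+1-\lambda},\qquad\psi(x):=x\log x-x+1,$$

with $s=1/\lambda$ where $R=\infty$. Then $s$ is nondecreasing, $0\le s\le1/\lambda$, and $f_t=sq$ almost everywhere. Also $\psi\ge0$ and

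$$D_\lambda(t)=\int q\,\psi(s). \tag{5}$$

### A.1 Proof of Lemma 1

*Part 1.* Let $0<t<t'$. Since $R$ is monotone, the most powerful tests of $f$ against $f_t$ reject on half-lines $(y,\infty)$. Each such test has at least as much power against $f_{t'}$.

For two pairs of distributions, domination of the optimal power at every level implies that a Markov kernel maps the stronger pair to the weaker pair (Blackwell, 1953). Thus a kernel maps $(f,f_{t'})$ to $(f,f_t)$, and it maps mixtures to the corresponding mixtures. The data processing inequality proves the claim.

*Part 2.* Since $\lambda\le1/2$ and $\sqrt q\le\sqrt{f_t}+\sqrt f$,

$$|\sqrt{f_t}-\sqrt q|=\frac{(1-\lambda)|f_t-f|}{\sqrt{f_t}+\sqrt q}\ge\frac14|\sqrt{f_t}-\sqrt f|.$$

The Kullback–Leibler divergence dominates the squared Hellinger distance, which gives the lower bound.

For $x\le4$, comparison of second derivatives gives $\psi(x)\le4(\sqrt x-1)^2$. For $4\le x\le1/\lambda$, we have $\psi(x)\le\ell x\le4\ell(\sqrt x-1)^2$. Since $q$ lies between $f_t$ and $f$,

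$$\int q(\sqrt s-1)^2=\int(\sqrt{f_t}-\sqrt q)^2\le H^2(t). \tag{6}$$

The upper bound follows from (5).

*Part 3.* The triangle inequality and translation invariance give $H(jt)\le jH(t)$. Taking $j=\lceil1/t\rceil$ and using part 1 yields $H(t)\ge tH(1)/2$. Unimodality gives $H^2(t)\le\int|f_t-f|\le2t\sup f$. ∎

### A.2 Proof of Lemma 2

Let $\mathbb P_\lambda$ be the law obtained from the same design rule when the $i$th response has conditional density

$$\lambda f_{g_1(X_i)}+(1-\lambda)f_{g_0(X_i)}.$$

By the chain rule, $\mathrm{KL}(\mathbb P_1\|\mathbb P_\lambda)$ equals the left side of the lemma.

As measures, $\mathbb P_\lambda\ge(1-\lambda)^n\mathbb P_0$. Applying this to $A^c$ gives $\mathbb P_\lambda(A)\le\mathbb P_0(A)+n\lambda$. Finally, data processing through $1_A$ and the bound $\log2$ on binary entropy give

$$\mathrm{KL}(\mathbb P_1\|\mathbb P_\lambda)\ge\mathbb P_1(A)\log\frac1{\mathbb P_\lambda(A)}-\log2.\qquad∎$$

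### A.3 Proof of Lemma 3

Take $T_t=\log s$. The map $x\mapsto x/(\lambda x+1-\lambda)$ is increasing and concave, and $\mathbb ER(\xi)\le1$. Jensen's inequality gives $\mathbb Es(\xi)\le1$.

Let $\chi(x)=(1-\gamma)x+\gamma-x^{1-\gamma}$. Then

$$1-\mathbb E\,e^{-\gamma T_t(\xi+t)}=1-\int q\,s^{1-\gamma}=\int q\,\chi(s).$$

Both $\chi$ and $\psi$ vanish at $1$ together with their first derivatives. On $(0,1/\lambda]$,

$$\chi''(x)=\gamma(1-\gamma)x^{-1-\gamma}\ge\gamma(1-\gamma)\lambda^\gamma\,\psi''(x).$$

Here $\lambda^\gamma\ge e^{-1}$ and $1-\gamma\ge\log2/(1+\log2)$. The product of these two bounds exceeds $1/7$. Hence $\chi\ge\gamma\psi/7$ on $[0,1/\lambda]$, and (5) completes the proof. ∎

## Appendix B Proofs for pointwise estimation

### B.1 Supporting facts on Hölder functions

Fix a smooth function $\phi$, compactly supported in $(-1/2,1/2)^d$, with $0\le\phi\le\phi(0)=1$. There is $c_0=c_0(\beta,d,L)>0$ such that, for $h\le1$, every sum of bumps $\pm c_0h^\beta\phi((\cdot-x_j)/h)$ in disjoint open cubes of side $h$ restricts to a member of $\Sigma(\beta)$.

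For $\beta\in[\beta_0,\beta_1]$, let $G_\beta:=\bigcup_{\beta'\in[\beta,\beta_1]}\Sigma(\beta')$.

**Lemma 4.** *There are $B\ge2$ and an integer $J$, depending only on $d,L,\beta_1$, with the following property. Let $g,g'\in G_\beta$, and let $Q\subset[0,1]^d$ be a closed dyadic cube of side $h$. If $|g-g'|>Bh^\beta$ somewhere in $Q$, then on some dyadic subcube of side $2^{-J}h$, either $g-g'\ge h^\beta$ throughout or $g-g'\le-h^\beta$ throughout.*

*Proof.* Taylor's theorem gives a polynomial $P$ of degree less than $\beta_1$ with $|g-g'-P|\le C_1h^\beta$ on $Q$. Thus $M:=\max_Q|P|\ge(B-C_1)h^\beta$.

By equivalence of norms on polynomials of bounded degree, $P$ has Lipschitz constant at most $C_2M/h$ on $Q$. Choose $J$ with $C_22^{-J}\le1/2$. On a subcube containing a maximizer of $|P|$, the polynomial has constant sign and $|P|\ge M/2$. The choice $B=3C_1+2$ proves the claim. ∎

### B.2 Proof of Theorem 1(1)

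*Construction.* Put $\eta=\lambda=n^{-2}$. The class $G_{\beta_0}$ is bounded and equicontinuous, so it has a finite $\eta$-net $\mathcal U\subset G_{\beta_0}$ in the supremum norm. Let $\mathcal U_\beta$ consist of the members of $\mathcal U$ within distance $\eta$ of some member of $G_\beta$. These finite sets decrease with $\beta$.

For $u\in\mathcal U$, define

$$S(Q,t,u):=\sum_{i:X_i\in Q}T_t\big(Y_i-u(X_i)-\eta\,\mathrm{sign}(t)\big).$$

Call $u$ *accepted* if $S(Q,t,u)\le5\log n$ for every dyadic cube with $|Q|\ge n^{-2}$ and every $t=\pm2^{-j}$ with $0\le j\le2\log_2n$. There are at most $2n^3$ pairs $(Q,t)$.

Take the smallest of the sets $\mathcal U_\beta$ that contains an accepted function. Let $\hat g$ be its first accepted member in a fixed ordering. If no function is accepted, let $\hat g=0$. The error is always at most $2L$.

*Acceptance of the truth.* Let $g\in\Sigma(\beta)$, and choose $u^\circ\in\mathcal U_\beta$ with $\|u^\circ-g\|_\infty\le\eta$. Monotonicity gives

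$$S(Q,t,u^\circ)\le\sum_{X_i\in Q}T_t(\xi_i).$$

By (4), the event $E$ that $u^\circ$ is accepted has probability at least $1-2n^{-2}$. On $E$, the function $\hat g$ is accepted and lies within $\eta$ of some $g'\in G_\beta$.

*Tail bound.* Fix $x$ and write $r=r_n^*(\beta)$. By (3), the list of shifts contains some $t\in[2r,4r)$, and $t\ge2\eta$. Let $h_0$ be the smallest dyadic length with $h_0^\beta\ge2t$. For each $j\ge0$ with $h_j:=2^jh_0\le1$, fix a dyadic cube $Q_j\ni x$ of side $h_j$. Put

$$e_j:=Bh_j^\beta+\eta\lesssim2^{j\beta_1}r.$$

Suppose that $E$ holds and $|\hat g(x)-g(x)|>e_j$. By Lemma 4, on one of the $2^{Jd}$ subcubes $Q'$ of $Q_j$, we have $g-g'\ge2t$ throughout or $g-g'\le-2t$ throughout. This cube is among those tested, because $|Q'|\gtrsim r^{d/\beta}\gtrsim1/n$.

In the first case, $g-\hat g-\eta\ge t$ on $Q'$. Monotonicity and acceptance then imply

$$\sum_{X_i\in Q'}T_t(\xi_i+t)\le S(Q',t,\hat g)\le5\log n.$$

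The second case gives the same inequality with $-t$. The left side does not involve $\hat g$, so (4) applies to it.

By (2), $n|Q'|K_n(t)\ge2^{(j-J)d}\log n$. Also $1/3\le\gamma\log n\le1/2$. A union bound over the subcubes and the two signs gives

$$\mathbb P_g\big(E,\ |\hat g(x)-g(x)|>e_j\big)\le2^{Jd+1}\exp\big\{5/2-2^{(j-J)d}/21\big\}. \tag{7}$$

Consecutive $e_j$ have bounded ratios, and the last one is at least $2$. Summing (7) and using the bound $2L$ on the error, we obtain

$$\mathbb E_g|\hat g(x)-g(x)|^2\lesssim n^{-2}+r^2+r^2\sum_{j\ge0}4^{j\beta_1}e^{-c2^{jd}}\lesssim r^2.$$

All constants are uniform in $x$, $g$ and $\beta\in[\beta_0,\beta_1]$. ∎

### B.3 Proof of Theorem 1(2) and 1(3)

*Part 2.* Let $\varepsilon=\delta r_n^*(\beta)$ with $\delta\in(0,1/2]$, and let $h=(\varepsilon/c_0)^{1/\beta}$. Choose a sign $\sigma$ with $D_{1/n^2}(\sigma\varepsilon)=K_n(\varepsilon)$. Put

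$$g_0=0,\qquad g_1=\sigma\varepsilon\,\phi((\cdot-x_0)/h),\qquad A=\{|\hat\theta|\ge\varepsilon/2\}.$$

The hypothesis gives $\mathbb P_0(A)\le4\delta^{-2}n^{-a}$. Suppose that the risk at $g_1$ is below $\varepsilon^2/8$. Then $\mathbb P_1(A)\ge1/2$, and Lemmas 1(1) and 2 give

$$nh^dK_n(\varepsilon)\ge\frac12\log\frac1{4\delta^{-2}n^{-a}+n^{-1}}-\log2\ge\frac{a\wedge1}3\log n.$$

By (2), the left side is at most $(2\delta/c_0)^{d/\beta}\log n$. This is a contradiction for a small fixed $\delta$.

*Part 3.* Let $r=r_n^0(\beta)$, $j=\lceil n^a\rceil$ and $\varepsilon=2r/j$. Lemma 1(3) and (2) give

$$\frac{n\varepsilon^{d/\beta'}H^2(\varepsilon)}{\log n}\ge\frac{(2r)^{d/\beta'-d/\beta}}{j^{2+d/\beta'}\log n}.$$

By (3), the numerator on the right grows at least as a fixed power of $n$. The ratio therefore exceeds one if $a$ is small. Hence $r_n^\infty(\beta')\le2r/j$. ∎

### B.4 Proof of Proposition 1

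For the lower bound, use the pair $g_0,g_1$ from B.3 with $\varepsilon=\delta r_n^0(\beta)$. The squared Hellinger distance between the two data laws is at most $nh^dH^2(\varepsilon)\le(2\delta/c_0)^{d/\beta}$. For small $\delta$, Le Cam's two-point bound gives a risk of order at least $\varepsilon^2$.

For the upper bound, use the notation of B.2 with $\beta_0=\beta_1=\beta$, $x=x_0$, $r=r_n^0(\beta)$, $t=2r$ and $\lambda=1/2$. Keep $\eta=n^{-2}$. Say that $u$ *passes level $j$* if

$$S(Q',\pm t,u)\le z_j:=n(2^{-J}h_j)^dH^2(t)/224$$

for all $2^{Jd}$ subcubes $Q'$ of $Q_j$. By (2), $z_j\gtrsim2^{jd}$. By Lemma 1(2), $n|Q'|D_{1/2}(\pm t)/7\ge2z_j$.

The argument of B.2 and (4) show that, outside an event of probability $Ce^{-z_j/2}$, two statements hold: $u^\circ$ passes level $j$, and every $u\in\mathcal U$ that passes level $j$ has $|u(x_0)-g(x_0)|\le e_j$.

Choose $\hat g\in\mathcal U$ to minimize the index from which it passes all remaining levels. If the two statements hold at all levels $j'\ge j$, then $\hat g$ passes level $j$. Thus its error exceeds $e_j$ with probability at most $Ce^{-c2^{jd}}$. Summation as in B.2 completes the proof. ∎

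## Appendix C Proof of Theorem 2

### C.1 Upper bounds

Partition $[0,1]^d$ into cubes of side $h$, and place a fixed tensor grid of $(k+1)^d$ interior nodes in each cube. There are $m=(k+1)^dh^{-d}$ nodes. Piecewise Lagrange interpolation reproduces polynomials of degree $k$, and its operator norm does not depend on $h$. Therefore estimates of $g\in\Sigma(\beta)$ that are accurate to $t$ at all nodes yield a supremum-norm error at most $C(t+h^\beta)$. We clip the interpolant to $[-L,L]$.

Let $r$ be the claimed rate. Put $t=2r$ and $1/h=\lfloor(\Lambda r)^{-1/\beta}\rfloor$, where $\Lambda$ is a large constant. Then $t+h^\beta\lesssim r$. By (3), both $m$ and $n/m$ grow at least as a power of $n$.

A *batch* consists of $N=\lfloor n/(4m)\rfloor$ observations at one node $x$. It produces the interval

$$I:=\Big\{b\in\mathbb R:\ \sum_iT_t(Y_i-b)\le3\log n,\quad\sum_iT_{-t}(Y_i-b)\le3\log n\Big\}.$$

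If $b\le g(x)-t$, the first sum is at least $\sum_iT_t(\xi_i+t)$. The symmetric statement holds if $b\ge g(x)+t$. By (4),

$$\mathbb P(g(x)\notin I)\le2n^{-3},\qquad\mathbb P\big(I\not\subset[g(x)-t,g(x)+t]\big)\le2e^{\gamma\{3\log n-N\min_\pm D_\lambda(\pm t)/7\}}. \tag{8}$$

*Adaptive design.* Take $r=r_n^*(\beta)$ and $\lambda=n^{-2}$. By (2),

$$NK_n(t)\ge\frac{(\Lambda/2)^{d/\beta}}{8(k+1)^d}\log n\ge70\log n$$

for large $\Lambda$. The second probability in (8) is then at most $2e^{-7/3}<1/5$.

Call a batch *conclusive* if $I$ is nonempty and has length at most $2t$. This event is observable, and its conditional probability given the past is at least $1/2$. Visit the nodes in order. At each node, repeat batches until one is conclusive, and record the midpoint of its interval. If $4m$ batches do not suffice, output zero. The procedure uses at most $n$ observations.

By Hoeffding's inequality, the probability of not finishing is at most

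$$\mathbb P\{\mathrm{Bin}(4m,1/2)<m\}\le e^{-m/2}.$$

The probability that some interval misses its target is at most $2n^{-2}$. Outside these events, all recorded values are accurate to $t$. The risk is therefore at most $Cr+2L(e^{-m/2}+2n^{-2})\lesssim r$.

*Non-adaptive design.* Take $r=r_n^\infty(\beta)$ and $\lambda=1/2$, and use one batch at each node. By Lemma 1(2) and (2), $ND_{1/2}(\pm t)\ge70\log n$ for large $\Lambda$. Now $\gamma>1/2$, so both probabilities in (8) are at most $2n^{-3}$. Outside an event of probability $4n^{-2}$, every batch is conclusive and every midpoint is accurate to $t$. Output zero if some batch is inconclusive. The risk is again $O(r)$.

### C.2 Lower bounds

Let $r$ be the claimed rate and $\delta\in(0,1/2]$. Put

$$1/h=\lceil(c_0/(\delta r))^{1/\beta}\rceil,\qquad\varepsilon=c_0h^\beta\in[2^{-\beta}\delta r,\ \delta r],\qquad m=h^{-d}.$$

By (3), $m\ge n^{c_1}$ with $c_1=d/(4\beta+2d)$. Choose a sign $\sigma$ with $D_{1/n^2}(\sigma\varepsilon)=K_n(\varepsilon)$. Let $x_1,\dots,x_m$ be the centers of the cells of side $h$. For $\omega\in\{0,1\}^m$, define

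$$g_\omega:=\sigma\varepsilon\sum_{j=1}^m\omega_j\,\phi((\cdot-x_j)/h),\qquad A_\omega:=\Big\{\max_j|\hat g(x_j)-g_\omega(x_j)|<\varepsilon/2\Big\}.$$

The events $A_\omega$ are disjoint. Let $N_j$ be the number of design points in the interior of cell $j$.

Suppose that the maximal risk is below $\varepsilon/4$. Markov's inequality then gives $\mathbb P_\omega(A_\omega)\ge1/2$ for all $\omega$. We derive a contradiction for small fixed $\delta$.

*Adaptive design.* Here $r=r_n^*(\beta)$. Consider the $m2^{m-1}$ pairs $(\omega,j)$ with $\omega_j=1$. Let $\omega^j$ be $\omega$ with its $j$th coordinate set to zero. For a fixed value of $\omega^j$, different $j$ correspond to disjoint events $A_\omega$. Hence

$$\sum_{(\omega,j)}\mathbb P_{\omega^j}(A_\omega)\le2^m,\qquad\sum_{(\omega,j)}\mathbb E_\omega N_j\le n2^m.$$

Some pair therefore satisfies $\mathbb P_{\omega^j}(A_\omega)+\mathbb E_\omega N_j/n\le4/m$.

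Apply Lemma 2 with $g_1=g_\omega$, $g_0=g_{\omega^j}$, $A=A_\omega$ and $\lambda=n^{-2}$. Together with Lemma 1(1), it gives

$$\frac{4n}mK_n(\varepsilon)\ge\frac12\log\frac1{4/m+1/n}-\log2\ge\frac{c_1}3\log n.$$

By (2), the left side is at most $4(2\delta/c_0)^{d/\beta}\log n$. This is a contradiction for small $\delta$.

*Non-adaptive design.* Here $r=r_n^\infty(\beta)$. Draw $\omega$ uniformly and condition on the seed. The cells are then independent testing problems. If $p_j$ is the Bayes error in cell $j$, no rule recovers $\omega$ with probability above $\prod_j(1-p_j)$.

For densities $v$ and $w$, the Cauchy–Schwarz inequality gives $\frac12\int v\wedge w\ge\frac14(\int\sqrt{vw})^2$. Since $H^2(\varepsilon)\le1$ for large $n$,

$$p_j\ge\tfrac14\{1-H^2(\varepsilon)/2\}^{2N_j}\ge\tfrac14e^{-2N_jH^2(\varepsilon)}.$$

At least $m/2$ cells have $N_j\le2n/m$. For small $\delta$, (2) gives $4nH^2(\varepsilon)/m\le\frac12\log m$. Each of these cells thus has $p_j\ge1/(4\sqrt m)$. The probability of recovering $\omega$ is at most $e^{-\sqrt m/8}<1/2$, which is again a contradiction. ∎

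## Appendix D Derivations for the examples

### D.1 Proof of Proposition 2

By reflection, it suffices to treat $D_\lambda(t)$ with $t>0$. We use the notation of Appendix A.

On $(y_+,\infty)$ we have $s=1/\lambda$ and $q=\lambda f_t$. This region contributes $(\ell-1+\lambda)\mu_+(t)\gtrsim\ell\mu_+(t)$ to (5). Together with Lemma 1(2), this proves the lower bound.

For the upper bound, concavity and regular variation give, for almost every $y$ near $y_+$,

$$-(\log f)'(y)\le\frac2{y_+-y}\log\frac{f(y)}{f((y+y_+)/2)}\le\frac C{y_+-y}. \tag{9}$$

Since $-(\log f)'$ is nondecreasing, the final bound extends to the whole support with a larger $C$. It follows that $R$, and hence $s$, is bounded by a constant on $(-\infty,y_+-t)$. There $\psi(s)\lesssim(\sqrt s-1)^2$, so by (6) this region contributes $O(H^2(t))$ to (5).

On the remaining region, $q\psi(s)=f_t\log s-f_t+q\le\ell f_t+f$. Its integral is at most $\ell\mu_+(2t)+\mu_+(t)\lesssim\ell\mu_+(t)$, by regular variation. This proves the formula for $D_\lambda$.

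We conclude that $K_n/\log n\asymp\max\{H^2/\log n,\ \mu_-\wedge\mu_+\}$ near zero. The formula for $r_n^*$ follows because $\rho_n$ maps a maximum of moduli to the minimum of the rates.

The regions where exactly one of $f$ and $f_t$ vanishes give $H^2\ge\mu_-+\mu_+$. For the reverse bound, let $\Delta(y)$ be the distance from $y$ to the nearest endpoint. By (9) and its reflection, $|(\log f)'|\le C/\Delta$.

The region $\{\Delta\le2t\}$ contributes $O(\mu_-(t)+\mu_+(t))$ to $H^2(t)$. By the Cauchy–Schwarz inequality, the rest contributes at most

$$\frac{t^2}4\int_{\Delta>t}f\,\{(\log f)'\}^2\lesssim t^2\int_{\Delta>t}\frac f{\Delta^2},$$

where the integrals are over the support. If $\alpha_\pm<2$, Karamata's theorem shows that this is of order $tf(y_-+t)+tf(y_+-t)\asymp\mu_-(t)+\mu_+(t)$. ∎

### D.2 Examples 3 and 4

For Beta errors, $\mu_\pm(t)\asymp t^{\alpha_\pm}$. The case $\alpha_-=\alpha_+<2$ follows directly from Proposition 2. In every other case,

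$$\mu_-(t)\wedge\mu_+(t)\lesssim H^2(t)/\log(1/t). \tag{10}$$

If $\alpha_-\ne\alpha_+$, this follows from $H^2\ge\mu_-+\mu_+$. If $\alpha_-=\alpha_+>2$, it follows from $H^2(t)\gtrsim t^2$. If $\alpha_-=\alpha_+=2$, then $\sqrt{f(y)}-\sqrt{f(y-t)}\gtrsim t/\sqrt y$ on $(2t,1/4)$, so $H^2(t)\gtrsim t^2\log(1/t)$.

By (3), $\log(1/t)\asymp\log n$ whenever $t$ is within a constant factor of any of the three rates. Hence (10) gives $r_n^*\asymp r_n^\infty$.

In Example 4, put $x=1-y$ and $w=\log(e/x)\ge1$. The second derivative of $-\kappa\log w$ is $\kappa(1-w)/(xw)^2\le0$, so $f$ is log-concave. The endpoint masses are $\mu_-(t)\asymp t^{3/2}$ and $\mu_+(t)\asymp t^{3/2}\{\log(1/t)\}^{-\kappa}$. Proposition 2 gives $H^2(t)\asymp t^{3/2}$. When $\log(1/t)\asymp\log n$, it also gives $K_n(t)/\log n\asymp t^{3/2}(\log n)^{-\kappa}$. Solving the three rate equations proves the claim. ∎
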